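\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title{Topological Factors of Time-Changed Linear Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the topological factors of all continuous time changes of irrational linear flows, and of their minimal time-$t$ maps: after a conjugacy, each nontrivial factor is the quotient by a closed subgroup. As a consequence, the two-dimensional torus carries real-analytic flows that are prime, or equivalently universally observable.
\end{abstract}
\maketitle

\section{Introduction and Definitions}

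Infinite prime systems, which have no factors except the two obvious ones, were constructed in \cite{FKS} for homeomorphisms and in \cite{KN} for flows. In control theory prime flows appear as universally observable systems, whose state can be recovered from the output of any nonconstant continuous function. McMahon \cite{M} found examples among the horocycle flows on closed $3$-manifolds. Topological restrictions were studied in \cite{BDM}, and DeStefano and Hall \cite{DH} constructed a continuous example on the torus $\T^2$. To our knowledge it has remained open whether there is a smooth example in dimension two. We settle this question by means of the following classification.

\begin{theorem*}
Let $T$ be a time change of an irrational linear flow on a compact connected abelian group. Then every nontrivial factor of $T$, and every nontrivial factor of a minimal time-$t$ map of $T$, is a group quotient.
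\end{theorem*}

Up to conjugacy this covers every minimal $C^1$ flow on $\T^2$. It reduces primality to a cohomological equation, from which we obtain the examples.

\begin{theorem*}
For every $d\geq 2$ there is a real-analytic, volume-preserving flow on $\T^d$ that is prime and universally observable, and whose time-$t$ maps are prime for all $t\neq 0$. For $d=2$ the flow can be taken uniformly rigid.
\end{theorem*}

We also find exactly which frequency vectors admit a smooth, or an analytic, prime time change.

Here are the definitions. Let $G$ be a compact connected metrizable abelian group, and let $\alpha:\R\to G$ be a continuous injective homomorphism with dense image. We call $x\mapsto x+\alpha(s)$ an \textit{irrational linear flow}. The main case is $G=\T^d=\R^d/\Z^d$ and $\alpha(s)=sa$, where $d\geq2$ and the coordinates of $a\in\R^d$ are rationally independent. Given a continuous function $f:G\to(0,\infty)$, put
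$$ \tau(x,s)=\int_0^s f(x+\alpha(r))\,dr, $$
and let $\sigma(x,\cdot)$ be the inverse function of $\tau(x,\cdot)$. The \textit{time change} $T=T^f$ is the flow
$$ T_tx=x+\alpha(\sigma(x,t)). $$
On $\T^d$ it is generated by the vector field $a/f$ and preserves the volume $f\,dx$.

We identify a factor of a flow or of a homeomorphism with the closed invariant equivalence relation $R$ formed by the pairs of points with the same image. The factor is \textit{trivial} if all points are equivalent. The system is \textit{prime} if the only other factor is the equality relation. A flow is \textit{universally observable} if, for every nonconstant continuous real function $F$ and all $x\neq y$, there is $t\geq0$ with $F(T_tx)\neq F(T_ty)$. It is \textit{uniformly rigid} if $T_{t_n}\to\mathrm{id}$ uniformly for some $t_n\to\infty$.

We call $R$ a \textit{group quotient} of $T^f$ if there are a closed subgroup $H\leq G$, a continuous $H$-invariant function $g:G\to(0,\infty)$, and a continuous function $\varphi:G\to\R$ such that
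\begin{equation}\label{eq:Psi}
\Psi(x)=x+\alpha(\varphi(x))
\end{equation}
is a homeomorphism, $\Psi T^f_t=T^g_t\Psi$ for all $t$, and
$$ (x,y)\in R\iff \Psi(x)-\Psi(y)\in H. $$
Such a relation is invariant under the whole flow. The first theorem is thus a topological counterpart of Veech's theorem \cite{V} that the factors of a simple measure-preserving system come from compact groups of automorphisms.

The proof of the classification has two cases. Section \ref{sec:per} treats factors that identify two distinct points of an orbit, and Section \ref{sec:inj} treats those that do not. In the second case we let nearby orbits slip past each other until the relation is forced to contain a pair $(z,T_bz)$. This device is familiar from \cite{FKS} and from Ratner's work on horocycle flows \cite{R}. In our examples there are pairs that never slip, so we compare the slips of two nearby pairs instead. The applications are in Section \ref{sec:prime}.

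\section{Preliminaries}

We fix a translation-invariant metric on $G$ and write $|h|$ for the distance from $h$ to $0$. Let $m$ be the Haar measure, $f_-=\min f$ and $f_+=\max f$. We have
\begin{equation}\label{eq:sigma}
\sigma(x,t)=\int_0^t\frac{du}{f(T_ux)}.
\end{equation}
The orbits of $T$ are the cosets of $\alpha(\R)$. Hence $T$ is minimal, and $T_tx=x$ only for $t=0$. In particular, two continuous maps that commute with $T$ and agree at one point are equal.

Let $\mu$ be the probability measure proportional to $f\,dm$. Changing variables and using equidistribution for the linear flow, we get
\begin{equation}\label{eq:ue}
\lim_{t\to\infty}\frac1t\int_0^tF(T_ux)\,du=\int F\,d\mu
\end{equation}
for every continuous $F$ and every $x$. Thus $\mu$ is the only $T$-invariant probability measure.

A continuous function $F:G\to\R$ is a \textit{coboundary} if the integrals $\int_0^sF(x+\alpha(r))\,dr$ are bounded in $x$ and $s$. By the Gottschalk--Hedlund theorem \cite{GH}, if these integrals are bounded in $s$ for a single $x$, then there is a continuous $u:G\to\R$ with
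\begin{equation}\label{eq:GH}
\int_0^sF(x+\alpha(r))\,dr=u(x+\alpha(s))-u(x)\qquad\mbox{for all $x$ and $s$.}
\end{equation}

All our conjugacies in the next two sections come from one lemma.

\begin{lemma}\label{lem:conj}
Let $\varphi:G\to\R$ and $v:G\to(0,\infty)$ be continuous, and suppose that
$$ \sigma(x,t)+\varphi(T_tx)-\varphi(x)=\int_0^tv(T_ux)\,du $$
for all $x$ and $t$. Then the map $\Psi$ in (\ref{eq:Psi}) is a homeomorphism conjugating $T^f$ to $T^g$, where $g=1/(v\circ\Psi^{-1})$. Moreover, $f-g$ is a coboundary.
\end{lemma}

\begin{proof}
Put $s'=\int_0^tv(T_ux)\,du$. The hypothesis gives $\Psi(T_tx)=\Psi(x)+\alpha(s')$. Since $t\mapsto s'$ is a bijection of $\R$, the map $\Psi$ sends each orbit bijectively onto itself. It is therefore a continuous bijection of $G$, and so a homeomorphism. Also
$$ \int_0^{s'}g(\Psi(x)+\alpha(r))\,dr=\int_0^tg(\Psi(T_ux))\,v(T_ux)\,du=t, $$
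which says that $\Psi(T_tx)=T^g_t\Psi(x)$. With $s=\sigma(x,t)$, the last display can be rewritten as
$$ \int_{\varphi(x)}^{s+\varphi(T_tx)}g(x+\alpha(r))\,dr=\int_0^sf(x+\alpha(r))\,dr. $$
As $\varphi$ and $g$ are bounded, $f-g$ is a coboundary.
\end{proof}

The next lemma is standard, and we include its proof for the description of the fibers.

\begin{lemma}\label{lem:eigen}
Suppose $c>0$ and $T_c$ is not minimal. Then there are $\beta>0$ with $\beta c\in\Z$ and a continuous map $e:G\to\R/\Z$ such that $e(T_tx)=e(x)+\beta t$, and the fibers of $e$ are minimal sets of $T_c$. Consequently $T_t$ is minimal for all but countably many $t$.
\end{lemma}

\begin{proof}
Let $Z\neq G$ be a minimal set of $T_c$. The sets $T_tZ$ are minimal for $T_c$, so any two are equal or disjoint. Their union is $\bigcup_{0\leq t\leq c}T_tZ$, which is compact and $T$-invariant, hence equal to $G$. The set $\{t: T_tZ=Z\}$ is a proper closed subgroup of $\R$ containing $c$, so it is $\beta^{-1}\Z$ for some $\beta>0$ with $\beta c\in\Z$. Define $e(T_tz)=\beta t$ for $z\in Z$. This is continuous because $(z,t)\mapsto T_tz$ is a quotient map from $Z\times[0,1/\beta]$ onto $G$.

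Functions $\exp(2\pi ie)$ belonging to different $\beta$ are orthogonal in $L^2(\mu)$. So only countably many $\beta$, and hence only countably many $c$, can occur.
\end{proof}

By Lemma \ref{lem:eigen}, a factor of the flow is a factor of some minimal $T_t$ with $t>0$. Replacing $f$ by $f/t$, we may take $t=1$. In Sections \ref{sec:per} and \ref{sec:inj} we therefore assume that $T_1$ is minimal and that $R\neq G\times G$ is a closed equivalence relation with $(T_1\times T_1)R=R$. Let
$$ P=\{t\in\R\,:\, (x,T_tx)\in R\mbox{ for some $x$}\}. $$
For each $t$, the set of $x$ with $(x,T_tx)\in R$ is closed and $T_1$-invariant. So if $t\in P$, then $(x,T_tx)\in R$ for every $x$. It follows that $P$ is a closed subgroup of $\R$. It is not $\R$, since otherwise an $R$-class would contain a dense orbit. Hence either $P=c\Z$ with $c>0$, or $P=\{0\}$.

\section{\label{sec:per}Factors That Fold the Orbits}

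Suppose first that $P=c\Z$ with $c>0$. Every $R$-class is closed and $T_c$-invariant, so $T_c$ is not minimal. Take $\beta$ and $e$ from Lemma \ref{lem:eigen}.

Each fiber of $e$ is the $T_c$-orbit closure of any of its points, and so lies in one $R$-class. Conversely, let $(x,y)\in R$, and choose $t$ with $e(T_tx)=e(y)$. Then $(x,T_tx)\in R$, so $t\in c\Z$ and $\beta t\in\Z$. Therefore
$$ (x,y)\in R\iff e(x)=e(y). $$

Every continuous map from a compact connected group to $\R/\Z$ is homotopic to a character \cite{Sch}. Thus $e=\chi+b\pmod 1$, where $\chi:G\to\R/\Z$ is a character and $b:G\to\R$ is continuous. Write $\chi(\alpha(s))=\omega s$ with $\omega\in\R$. Then
$$ \omega\,\sigma(x,t)+b(T_tx)-b(x)=\beta t. $$
Indeed, this holds modulo $1$, and both sides are continuous in $t$ and vanish at $t=0$. Letting $t\to\infty$, we see that $\omega>0$.

Now apply Lemma \ref{lem:conj} with $\varphi=b/\omega$ and the constant function $v=\beta/\omega$. It shows that $\Psi$ conjugates $T$ to $T^g$, where $g$ is constant. Since $\chi(\Psi(x))=\chi(x)+b(x)=e(x)$, we have $(x,y)\in R$ exactly when $\Psi(x)-\Psi(y)\in\ker\chi$. This establishes the first case.

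\begin{theorem}\label{thm:per}
If $P\neq\{0\}$, then $R$ is a group quotient. The function $g$ can be taken constant, with $f-g$ a coboundary.
\end{theorem}

\section{\label{sec:inj}Factors That Are Injective on the Orbits}

We turn to the main case.

\begin{theorem}\label{thm:inj}
If $P=\{0\}$, then $R$ is a group quotient. The function $g$ can be taken so that $f-g$ is a coboundary.
\end{theorem}

Assume $P=\{0\}$. By transitivity of $R$,
\begin{equation}\label{eq:barrier}
(z,z')\in R\ \mbox{ and }\ (z,T_bz')\in R\quad\Longrightarrow\quad b=0.
\end{equation}

Translation by $h\in G$ carries orbits to orbits but does not respect their parametrization. We measure the discrepancy by the \textit{slip}
$$ \delta_h(x,t)=t-\tau(x+h,\sigma(x,t)), $$
which is the unique number satisfying
\begin{equation}\label{eq:slip}
T_t(x+h)=T_{\delta_h(x,t)}(T_tx+h).
\end{equation}
We have $\delta_h(x,0)=0$ and, by (\ref{eq:sigma}),
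$$ \frac{\partial}{\partial t}\delta_h(x,t)=1-\frac{f(T_tx+h)}{f(T_tx)}. $$
This derivative tends to $0$ uniformly as $h\to0$. So for small $h$ the slip changes slowly, although it may become large. We first show that two nearby pairs in $R$ slip together.

\begin{lemma}\label{lem:two}
There is $\varepsilon>0$ with the following property. If $(x,y)\in R$, $(x+h,y+k)\in R$ and $|h|,|k|\leq\varepsilon$, then
$$ |\delta_h(x,t)-\delta_k(y,t)|\leq4\qquad\mbox{for all $t\in\R$.} $$
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples $x_i,y_i,h_i,k_i$ with $h_i,k_i\to0$. Put $u_i(t)=\delta_{h_i}(x_i,t)$ and $v_i(t)=\delta_{k_i}(y_i,t)$. The Lipschitz constants of $u_i$ and $v_i$ tend to $0$.

The function $u_i-v_i$ vanishes at $0$ and somewhere exceeds $4$ in absolute value. So there is an interval on which $1\leq|u_i-v_i|\leq4$ and across which $u_i-v_i$ changes by $3$. Across this interval one of $u_i$ and $v_i$ changes by at least $3/2$, and therefore takes an integer value. Since $R$ is symmetric, we may assume that it is $u_i$. Thus there is $t_i$ with
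$$ m_i:=u_i(t_i)\in\Z,\qquad 1\leq|v_i(t_i)-m_i|\leq4. $$
Let $n_i=\lfloor t_i\rfloor$. Then $u_i(n_i)-m_i\to0$. After passing to a subsequence, we also have
$$ v_i(n_i)-m_i\to b,\qquad T_{n_i}x_i\to z,\qquad T_{n_i}y_i\to z', $$
where $1\leq|b|\leq4$ and $(z,z')\in R$.

Apply $T_{n_i-m_i}$ to both coordinates of $(x_i+h_i,y_i+k_i)$. As $n_i-m_i$ is an integer, the resulting pair is in $R$. By (\ref{eq:slip}) this pair is
$$ \big(T_{u_i(n_i)-m_i}(T_{n_i}x_i+h_i),\ T_{v_i(n_i)-m_i}(T_{n_i}y_i+k_i)\big), $$
and it converges to $(z,T_bz')$. This contradicts (\ref{eq:barrier}).
\end{proof}

Comparing a pair with its own returns, we now obtain a bound for all pairs in $R$, however far apart their two points are.

\begin{lemma}\label{lem:bounded}
There is a constant $C$ such that $|\sigma(y,t)-\sigma(x,t)|\leq C$ for all $(x,y)\in R$ and $t\in\R$.
\end{lemma}

\begin{proof}
For $p=(x,y)$ write $T_tp=(T_tx,T_ty)$ and $E(p,t)=\sigma(y,t)-\sigma(x,t)$. By (\ref{eq:sigma}),
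$$ E(p,t+t')=E(p,t)+E(T_tp,t'),\qquad |E(p,t)|\leq|t|/f_-. $$

Let $\varepsilon$ be as in Lemma \ref{lem:two}. Suppose that $p\in R$, $N\in\Z$, and $T_Np$ is within $\varepsilon$ of $p$ in each coordinate. We claim that $|E(p,N)|\leq4/f_-$.

Put $s=\sigma(x,N)$, $s'=\sigma(y,N)$, $h=\alpha(s)$ and $k=\alpha(s')$. Then $(x+h,y+k)=T_Np\in R$ and $|h|,|k|\leq\varepsilon$. We have
$$ T_t(x+h)=T_N(T_tx),\qquad T_tx+h=T_{\tau(T_tx,s)}(T_tx). $$
So (\ref{eq:slip}) gives $\delta_h(x,t)=N-\tau(T_tx,s)$. In the same way $\delta_k(y,t)=N-\tau(T_ty,s')$. Lemma \ref{lem:two} now reads
$$ |\tau(T_tx,s)-\tau(T_ty,s')|\leq4\qquad\mbox{for all $t$.} $$
Averaging over $t$ and using (\ref{eq:ue}) for each of the two terms, we get
$$ \Big|\int\big(\tau(z,s)-\tau(z,s')\big)\,d\mu(z)\Big|\leq4. $$
The integrand has constant sign and absolute value at least $f_-|s-s'|$. This proves the claim.

Partition $G\times G$ into $M$ sets, each of diameter at most $\varepsilon$ in both coordinates. Fix $p\in R$ and an integer $n\geq0$, and put $n_0=0$. Given $n_j\leq n$, let $n_j'$ be the largest integer in $[n_j,n]$ such that $T_{n_j'}p$ lies in the same set of the partition as $T_{n_j}p$. Stop if $n_j'=n$, and otherwise put $n_{j+1}=n_j'+1$. The points $T_{n_j}p$ lie in distinct sets of the partition, so there are at most $M$ rounds. By the claim, each round contributes at most $4/f_-+1/f_-$ to $|E(p,n)|$. Hence $|E(p,n)|\leq5M/f_-$.

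The same bound holds for negative integers, because $E(p,-n)=-E(T_{-n}p,n)$. So $C=(5M+1)/f_-$ works for all real $t$.
\end{proof}

Let $K$ be the set of all maps $S:G\to G$ that commute with every $T_t$, have their graph contained in $R$, and have the form
$$ S(x)=x+h_S+\alpha(w_S(x)), $$
where $h_S\in G$ and $w_S:G\to\R$ is continuous with $\int w_S\,d\mu=0$. Since $\alpha$ is injective, $S$ determines $h_S$ and $w_S$.

\begin{lemma}\label{lem:graph}
For every $(x_0,y_0)\in R$ there is $S\in K$ with $S(x_0)=y_0$.
\end{lemma}

\begin{proof}
Let $h=y_0-x_0$ and $F(x)=f(x+h)-f(x)$. For $s=\sigma(x_0,t)$ we have $\tau(x_0,s)=t=\tau(y_0,\sigma(y_0,t))$. Therefore
$$ \int_0^sF(x_0+\alpha(r))\,dr=\tau(y_0,\sigma(x_0,t))-\tau(y_0,\sigma(y_0,t)), $$
and this is at most $Cf_+$ in absolute value by Lemma \ref{lem:bounded}. So (\ref{eq:GH}) holds for some continuous $u$, which we normalize by $u(x_0)=0$. In terms of the slip, (\ref{eq:GH}) says that $\delta_h(x,t)=u(x)-u(T_tx)$.

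Define $S(x)=T_{-u(x)}(x+h)$. Then $S(x_0)=y_0$, and (\ref{eq:slip}) gives
$$ T_tS(x)=T_{\delta_h(x,t)-u(x)}(T_tx+h)=S(T_tx). $$
As $T_1$ is minimal, the graph of $S$ is the closure of $\{(T_nx_0,T_ny_0):n\in\Z\}$, and so it lies in $R$. Finally, $S(x)=x+h+\alpha(w(x))$ with $w(x)=\sigma(x+h,-u(x))$. Moving the mean of $w$ into the translation part puts $S$ in the required form.
\end{proof}

Each $S\in K$ carries $\mu$ to an invariant probability measure, and so preserves $\mu$. It follows that $K$ is closed under composition, with
\begin{equation}\label{eq:cocycle}
h_{SS'}=h_S+h_{S'},\qquad w_{SS'}=w_S\circ S'+w_{S'}.
\end{equation}
Given $S\in K$ and $x_0\in G$, Lemma \ref{lem:graph} provides $S'\in K$ with $S'(Sx_0)=x_0$, and then $S'S=\mathrm{id}$. Hence $K$ is a group. By Lemma \ref{lem:graph} again, its orbits are the $R$-classes. Writing out $ST_t=T_tS$ and using the injectivity of $\alpha$, we obtain
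\begin{equation}\label{eq:comm}
\sigma(x,t)+w_S(T_tx)-w_S(x)=\sigma(Sx,t).
\end{equation}

We topologize $K$ by regarding it as the set of pairs $(h_S,w_S)$ in $G\times C(G)$.

\begin{lemma}\label{lem:compact}
$K$ is a compact topological group.
\end{lemma}

\begin{proof}
By (\ref{eq:comm}), Lemma \ref{lem:bounded} and minimality, any two values of $w_S$ differ by at most $C$. Since $w_S$ has mean zero, $|w_S|\leq C$.

Suppose the functions $w_S$ are not equicontinuous. Then there are $S_i\in K$, and sequences $x_i$ and $x_i'$ with a common limit $x$, such that
$$ h_{S_i}\to h,\qquad w_{S_i}(x_i)\to b,\qquad w_{S_i}(x_i')\to b'\neq b. $$
As $R$ is closed, $x$ is equivalent to both $x+h+\alpha(b)$ and $x+h+\alpha(b')$. These are distinct points of one orbit, contrary to (\ref{eq:barrier}).

The conditions defining $K$ are closed in $G\times C(G)$, so $K$ is compact by the Arzel\`a--Ascoli theorem. Composition is continuous by (\ref{eq:cocycle}). Inversion then has a closed graph in $K\times K$, and so is continuous too.
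\end{proof}

We can now finish the proof of Theorem \ref{thm:inj} by averaging over $K$. By (\ref{eq:cocycle}) and Lemma \ref{lem:compact}, $H=\{h_S:S\in K\}$ is a closed subgroup of $G$. Using the Haar probability measure of $K$, define
$$ \varphi(x)=\int_Kw_S(x)\,dS,\qquad v(x)=\int_K\frac{dS}{f(Sx)}. $$
Both functions are continuous, and $v$ is positive and $K$-invariant. Integrating (\ref{eq:comm}) over $K$ and using (\ref{eq:sigma}), we get
$$ \sigma(x,t)+\varphi(T_tx)-\varphi(x)=\int_0^tv(T_ux)\,du. $$
By Lemma \ref{lem:conj}, $\Psi$ conjugates $T^f$ to $T^g$ with $g=1/(v\circ\Psi^{-1})$, and $f-g$ is a coboundary.

For $S'\in K$, (\ref{eq:cocycle}) gives
$$ \varphi(S'x)=\int_K\big(w_{SS'}(x)-w_{S'}(x)\big)\,dS=\varphi(x)-w_{S'}(x). $$
Therefore $\Psi(S'x)=\Psi(x)+h_{S'}$. So $\Psi$ maps the $R$-class of $x$ onto the coset $\Psi(x)+H$, and $g$ is $H$-invariant. This proves Theorem \ref{thm:inj}. Together with Theorem \ref{thm:per}, it gives the first theorem of the introduction.

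\section{\label{sec:prime}Prime Flows}

We no longer assume that $T_1$ is minimal. For a closed subgroup $H\leq G$, let $f_H$ be the average of the translates of $f$ by the elements of $H$.

\begin{theorem}\label{thm:prime}
The following are equivalent for $T=T^f$.
\begin{enumerate}
\item[(i)] The flow $T$ is prime.
\item[(ii)] The homeomorphism $T_t$ is prime for every $t\neq0$.
\item[(iii)] For every $t>0$, every nonconstant continuous $F:G\to\R$, and all $x\neq y$, there is an integer $n\geq0$ with $F(T_{nt}x)\neq F(T_{nt}y)$.
\item[(iv)] The flow $T$ is universally observable.
\item[(v)] There is no closed subgroup $H$, other than $\{0\}$ and $G$, such that $f-f_H$ is a coboundary.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Every $T_t$ with $t\neq0$ is minimal, since otherwise Lemma \ref{lem:eigen} would give a nontrivial factor of the flow that identifies $x$ with $T_{1/\beta}x$. By the classification, every factor of $T_t$ is then a factor of the flow. This gives (ii).

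Assume (ii), and suppose that $F(T_{nt}x)=F(T_{nt}y)$ for all $n\geq0$. Any limit point $(z,z')$ of the sequence $(T_{nt}x,T_{nt}y)$ satisfies $F(T_{nt}z)=F(T_{nt}z')$ for all $n\in\Z$. That condition defines a nontrivial factor of $T_t$, so $z=z'$. Hence, with $E_n=\sigma(y,nt)-\sigma(x,nt)$,
$$ y-x+\alpha(E_n)=T_{nt}y-T_{nt}x\to0, $$
and $E_{n+1}-E_n\to0$ by (\ref{eq:sigma}). If $(E_n)$ were not a Cauchy sequence, there would be $n_i,n_i'\to\infty$ with $E_{n_i'}-E_{n_i}\to c\neq0$. This would give $\alpha(c)=0$, which is impossible. So $(E_n)$ converges, and $y=T_bx$ for some $b$. Any limit point of $(T_{nt}x)$ is then fixed by $T_b$, so $b=0$ and $x=y$. This gives (iii).

Clearly (iii) implies (iv). A nontrivial factor carries a nonconstant continuous function, and the lift of this function to $G$ cannot distinguish equivalent points. So (iv) implies (i).

Suppose (i) fails. By Theorems \ref{thm:per} and \ref{thm:inj}, there are a closed subgroup $H\neq\{0\},G$ and an $H$-invariant $g$ such that $f-g$ is a coboundary. Averaging over $H$, we see that $f_H-g$ is a coboundary, and hence so is $f-f_H$. Thus (v) fails.

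Suppose (v) fails for $H$. Take $u$ as in (\ref{eq:GH}) for $F=f_H-f$, and put $\Theta(x)=T^{f_H}_{-u(x)}x$. Then $\Theta T^f_t=T^{f_H}_t\Theta$. So $\Theta$ maps each orbit bijectively onto itself, and it is a conjugacy. The flow $T^{f_H}$ has the factor $G/H$, so (i) fails.
\end{proof}

In dimension two the classification takes the following form.

\begin{corollary}\label{cor:T2}
Let $T$ be a minimal flow on $\T^2$ generated by a $C^1$ vector field. Either $T$ is topologically conjugate to a linear flow, or every nontrivial factor map of $T$ is a finite covering. Moreover, $T$ is prime if and only if it commutes with no homeomorphism of finite order other than the identity.
\end{corollary}

\begin{proof}
The flow has a closed transversal, and the return map is conjugate to an irrational rotation by Poincar\'e's theorem \cite[Chapters 11 and 14]{KH}. So $T$ is conjugate to the special flow over a rotation by some $\theta$, under a continuous roof $\rho>0$. This special flow is $T^f$ for $a=(\theta,1)$ and
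$$ f(x+s\theta,s)=c+6(\rho(x)-c)s(1-s),\qquad 0\leq s\leq1, $$
where $0<c<\min\rho$.

Consider a nontrivial factor, with its subgroup $H$ and function $g$. If $H$ is finite, the factor map is a finite covering. If $H$ is infinite, it is the kernel of a nonzero character. Then $g$ is periodic along the linear flow and differs from a constant by a coboundary. As at the end of the previous proof, $T^g$ is conjugate to a linear flow.

If $T$ is not prime, then some such $H$ is nonzero and so contains a nonzero element of finite order. Translation by this element commutes with $T^g$. Conversely, the orbits of a commuting homeomorphism of finite order, other than the identity, define a nontrivial factor different from equality.
\end{proof}

To verify (v) we use Fourier coefficients. For a character $\chi:G\to\R/\Z$, write $\chi(\alpha(s))=\omega_\chi s$ and $\hat f(\chi)=\int fe^{-2\pi i\chi}\,dm$. Call $\chi\neq0$ \textit{resonant} for $f$ if $|\hat f(\chi)|\geq|\omega_\chi|$. Note that $\omega_\chi\neq0$ for $\chi\neq0$.

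\begin{lemma}\label{lem:res}
If every proper subgroup of the dual group $\widehat G$ omits infinitely many resonant characters, then $T^f$ is prime.
\end{lemma}

\begin{proof}
Suppose $H\neq\{0\}$ and $f-f_H$ is a coboundary, with $u$ as in (\ref{eq:GH}). The annihilator $H^\perp$ is a proper subgroup of $\widehat G$. For $\chi\notin H^\perp$ we have $\widehat{f_H}(\chi)=0$, and so $\hat f(\chi)=2\pi i\,\omega_\chi\hat u(\chi)$. Since $\hat u\in\ell^2(\widehat G)$, only finitely many such $\chi$ are resonant, contrary to the hypothesis. Thus (v) of Theorem \ref{thm:prime} holds.
\end{proof}

Now let $G=\T^d$ and $\alpha(s)=sa$. The characters are $x\mapsto k\cdot x$ for $k\in\Z^d$, and $\omega_k=k\cdot a$. Let $|k|$ denote the maximum norm.

\begin{theorem}\label{thm:arith}
Let $d\geq2$, and let $a\in\R^d$ have rationally independent coordinates.
\begin{enumerate}
\item[(a)] There is a $C^\infty$ function $f$ with $T^f$ prime if and only if, for every subgroup $\Lambda\leq\Z^d$ of prime index and every $N$, infinitely many $k\notin\Lambda$ satisfy $|k\cdot a|<|k|^{-N}$.
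\item[(b)] There is a real-analytic function $f$ with $T^f$ prime if and only if there is $c>0$ such that, for every subgroup $\Lambda\leq\Z^d$ of prime index, infinitely many $k\notin\Lambda$ satisfy $|k\cdot a|<e^{-c|k|}$.
\end{enumerate}
Both conditions hold for a residual set of $a\in\R^d$.
\end{theorem}

\begin{proof}
Assume the condition in (a) or in (b). List the subgroups of prime index as $\Lambda_1,\Lambda_2,\dots$, each appearing infinitely often. Choose $k_j\notin\Lambda_j$ with $|k_j|$ strictly increasing and $|k_j\cdot a|<8^{-j}$. Require in addition that $|k_j\cdot a|<|k_j|^{-j}$ in case (a), and that $|k_j\cdot a|<e^{-c|k_j|}$ in case (b). Then
$$ f(x)=1+2\sum_{j\geq1}|k_j\cdot a|\cos(2\pi k_j\cdot x) $$
is positive. It is $C^\infty$ in case (a) and real-analytic in case (b), and every $k_j$ is resonant. Each proper subgroup of $\Z^d$ lies in one of prime index, so Lemma \ref{lem:res} shows that $T^f$ is prime.

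Suppose the condition in (a) fails for $\Lambda$ and $N$, and let $f$ be $C^\infty$. The coefficients of $f$ decay faster than any power of $|k|$, so
\begin{equation}\label{eq:sum}
\sum_{k\notin\Lambda}\frac{|\hat f(k)|}{|k\cdot a|}<\infty.
\end{equation}
Suppose instead that the condition in (b) fails, and let $f$ be real-analytic. Choose $c>0$ with $\hat f(k)=O(e^{-2c|k|})$, and then a subgroup $\Lambda$ for which the condition fails with this $c$. Again (\ref{eq:sum}) holds. In both cases $H=\Lambda^\perp$ has prime order, and termwise integration shows that $f-f_H$ is a coboundary. By Theorem \ref{thm:prime}, $T^f$ is not prime.

Finally, fix $\Lambda$ and $n$. The set of $a$ with $|k\cdot a|<e^{-|k|}$ for some $k\notin\Lambda$ with $|k|>n$ is open. To see that it is dense, let $a_0\in\R^d$, and take a line through the origin orthogonal to $a_0$. A nontrivial coset of $\Lambda$ contains arbitrarily large vectors $k$ at bounded distance from this line. For these $k$ the products $k\cdot a_0$ are bounded, so the hyperplanes $k^\perp$ pass arbitrarily close to $a_0$. Rational independence also holds on a residual set. By the Baire category theorem, the condition in (b), and with it the condition in (a), holds on a residual set.
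\end{proof}

We close with an explicit flow on $\T^2$. Series of this kind were used by Shklover \cite{Shk} to obtain weak mixing.

\begin{example}\label{ex}
Let $\theta\in(0,1)$ be irrational with convergents $p_n/q_n$, where $q_1\geq2$ and $q_{n+1}\geq e^{q_n}$ for all $n\geq1$. Put $a=(1,\theta)$, $\omega_n=q_n\theta-p_n$, and
$$ f(x_1,x_2)=1+2\sum_{n\geq1}|\omega_n|\cos2\pi(q_nx_2-p_nx_1). $$
Since $|\omega_n|<1/q_{n+1}\leq e^{-q_n}$, the function $f$ is positive and real-analytic. The vectors $(-p_n,q_n)$ are resonant, and any two consecutive ones generate $\Z^2$. By Lemma \ref{lem:res}, $T=T^f$ is prime.

Let $\|\cdot\|$ denote the distance to $\Z$. Integrating term by term, we find
$$ |\tau(x,q_n)-q_n|\leq2\sum_{j\geq1}\|q_jq_n\theta\|\leq2\sum_{j\leq n}\frac{q_j}{q_{n+1}}+2\sum_{j>n}\frac{q_n}{q_{j+1}}\longrightarrow0. $$
Since also $\alpha(q_n)\to0$, it follows that $T_{q_n}\to\mathrm{id}$ uniformly. Thus $T$ is uniformly rigid, and $T_1$ is a prime, uniformly rigid, real-analytic, area-preserving diffeomorphism of $\T^2$.
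\end{example}

Theorems \ref{thm:prime} and \ref{thm:arith} and Example \ref{ex} together prove the second theorem of the introduction.

\end{document}
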